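# Effective action of nonrelativistic planar fermions in a uniform magnetic field and a random potential: impurity corrections and exact quantization of the Hall viscosity

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study the effective action of noninteracting fermions filling $N$ Landau levels in a random potential, without a relaxation time approximation. The long wavelength coefficients of the polarization tensor are found in closed form to second order in the potential, for any isotropic correlator and with all vertex corrections. The Hoyos-Son relation fails already at order $1/\omega_c\tau$. The coefficient of the Wen-Zee term, which is the Hall viscosity, behaves differently. For potentials generated by Poisson impurities or Gaussian noise, with the impurity virial included in the stress, it is proved to be exactly quantized as long as the broadened Landau levels stay separated. When the tails of the disorder close the gap, or the temperature is finite, the quantization holds with exponentially small error in a window of low frequencies.

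---

Electrons confined to a plane in a strong magnetic field respond to slowly varying fields through a local effective action. Its leading term is the Chern-Simons term, whose coefficient is the Hall conductivity. Two further parity-odd terms come next. One is the electromagnetic term $B\,\nabla\!\cdot\!{\bf E}$, which makes the Hall conductivity depend on the wave number. The other is the Wen-Zee term [1], a mixed Chern-Simons coupling of the gauge field to the spatial geometry, whose coefficient gives the Hall viscosity [2,3]. Since every sample contains impurities, one would like to know what becomes of these terms in their presence.

Sakhi [4] computed the polarization tensor by a derivative expansion in Landau states, and described collisions by inserting a lifetime in the fermion propagator. The clean action has since been obtained with its geometric terms [5] and to all orders in gradients [6]. Galilean invariance ties the two parity-odd coefficients together through the relation of Hoyos and Son [7,8]. For a disordered system, however, a lifetime is not enough, because it omits the vertex corrections. It shifts the Chern-Simons coefficient, which in fact stays quantized while the Fermi level lies in a gap or among localized states [9].

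Much less is known about the other two terms. The arguments for the robustness of the Hall viscosity [10,11] rely on translation and rotation invariance. The review [12] lists its fate in weak disorder as unresolved, and considers a loss of quantization likely. Burmistrov et al. [13], in the work closest to ours, found it robust both in the self-consistent Born approximation and numerically. They left open the Hall conductivity at finite wave number, for which lattice corrections had been computed in [14].

In this paper we address both questions. We first derive the leading impurity corrections to the four coefficients considered in [4], equation (14). We then prove that the Hall viscosity is not renormalized at all, equation (25), provided the electron-impurity force is included in the stress. Without that contribution it is not quantized, equation (21). Finally we extend the quantization to unbounded potentials and finite temperature, equation (26). The technical estimates are given in the appendix.

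We set $\hbar=e=m=k_B=1$, so that $\omega_c=B>0$ and $\ell_B^2=1/B$. The action is

$$
S=\int_0^{1/T}\!dt\int d^2x\;\psi^\dagger(\partial_t-\mu+H)\psi,\qquad
H=\tfrac12 g^{ij}(D_i-a_i)(D_j-a_j)+\phi+V. \tag{1}
$$

Here $D_i=-i\partial_i-A_i$ and $[D_x,D_y]=iB$. The probe field is $(\phi,{\bf a})$, $V$ is the random potential, and $g$ is a uniform metric of determinant one which describes a shear of the sample. Integrating over the fermions and taking the disorder average $\mathbb E$ gives

$$
S_{\rm eff}=-\mathbb E\,{\rm Tr}\ln(\partial_t-\mu+H). \tag{2}
$$

We write ${\rm tr}$ for the disorder-averaged trace per unit area.

We begin with $g=1$, $T=0$, static probes, and $\mu$ in the gap above the lowest $N\ge1$ levels. With $b=\nabla\times{\bf a}$, the quadratic part of (2) is the energy

$$
\int d^2x\,\Big[\tfrac12\Pi_l(\nabla\phi)^2+\tfrac12\Pi_t\,b^2+\Pi_0\,\phi\,b+\Pi_p\,\nabla\phi\cdot\nabla b+\cdots\Big], \tag{3}
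$$

in the notation of [4]. The static Hall conductivity is $\sigma_H(q)=\Pi_0+\Pi_pq^2+\cdots$. If $\eta$ denotes the Hall viscosity, the Hoyos-Son relation reads

$$
\Pi_p=\frac{\eta}{B^2}-\frac{\Pi_t}{B}. \tag{4}
$$

For the moment let $V$ be $\lambda$ times a bounded, homogeneous and isotropic random field of zero mean. Let $W(k)$ be the Fourier transform of $\mathbb E\,V({\bf x})V(0)$, and assume that all its moments are finite. The coefficients in (3) are smooth in $\lambda$ near zero (see appendix), and we compute them to order $\lambda^2$.

By isotropy it is enough to take $\phi$ and $b$ periodic in $x$ and independent of $y$. Until equation (13), $B=A'(x)$ denotes the total local field. At fixed momentum $p$ along $y$, the clean Hamiltonian is $H_p=\frac12p_x^2+\frac12(p-A)^2+\phi$.

Introduce the drift velocity $v=\phi'/B$ and label the orbits by $x_0$, where $p=A(x_0)+v(x_0)$. Measuring $x$ from $x_0$ and using $\phi''-vB'=Bv'$, we find for any $d$

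$$
H_{p\pm d}=\tfrac12p_x^2+\tfrac12\big(Bx+\tfrac12B'x^2\mp d\big)^2+\tfrac12Bv'x^2\pm vd+\phi+\tfrac12v^2. \tag{5}
$$

All coefficients are evaluated at $x_0$. We have dropped terms with three gradients. We also drop, here and below, terms with two gradients that do not contain $\phi$, since they affect only the coefficient of $(\nabla b)^2$.

For $d=0$ the levels are $(B+v'/2)(n+\frac12)+\phi+v^2/2$, and each has density $(B+v')/2\pi$. Summing over $n<N$ and integrating by parts gives the known clean values [5–7]

$$
\Pi_l=-\frac N{2\pi B},\qquad \Pi_t=\frac{N^2}{2\pi},\qquad \Pi_0=\frac N{2\pi},\qquad \Pi_p=-\frac{3N^2}{8\pi B}. \tag{6}
$$

They satisfy (4) with $\eta=N^2B/8\pi$. The value of $\Pi_p$ quoted in [4] contains only the second term of (4).

We now add the impurities. Put $c=k_x/2$, $d=k_y/2$ and $\int_k=\int d^2k/(2\pi)^2$. To second order in $V$ the energy per unit area changes by

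$$
\delta\varepsilon=-\frac1{2\pi}\int_kW(k)\,\overline I,\qquad
I=(B+v')\sum_{n<N\le n'}\frac{|M|^2}{E_{n'}(p+d)-E_n(p-d)}, \tag{7}
$$

where $M=\langle n',p+d|e^{ik_xx}|n,p-d\rangle$ and the bar is the average over $x_0$. The states in (7) are those in the presence of the probe. Self-energy and vertex corrections are therefore both included.

Let $j=n'-n$, $u=k^2/2B$ and $\vartheta=u\,d/du$. In the absence of gradients $|M|^2$ equals

$$
J^2=\frac{n!}{n'!}\,e^{-u}u^{j}\big[L_n^{j}(u)\big]^2. \tag{8a}
$$

The results will involve three sums over $0\le n<N\le n'$:

$$
X=\sum\frac{J^2}{j},\qquad Y=u\sum\frac{(n+n'+1)J^2}{j^3},\qquad Z=u\sum\frac{J^2}{j^3}. \tag{8b}
$$

We need the terms of $I$ proportional to $v^2$, $v'$ and $vB'$, averaged over the direction of ${\bf k}$. To find them we choose units with $B(x_0)=1$, in which $d^2$ averages to $u/4$.

The velocity $v$ only adds $2vd$ to the denominator of (7). The linear term is odd in $d$ and averages to zero. The quadratic term gives $v^2Z$.

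The term in $v'$ changes the oscillator frequency to $\Omega=1+v'/2$ and the centres to $\pm d/\Omega^2$. The argument of $J^2$ becomes $k_x^2/2\Omega+k_y^2/2\Omega^3$, which averages to $u(1-v')$. Together with the prefactor $(1+v')/\Omega$, this gives $v'(\frac12-\vartheta)X$.

For the last term we must diagonalize (5) to first order in $B'$. After a common shift of $x$ by $-B'd^2/2$, which only changes the phase of $M$, the two potentials are $\frac12\xi^2\pm B'd\,\xi^2+\frac12B'\xi^3$ with $\xi=x\mp d$. One commutator shows that the two Hamiltonians are $(1\pm B'd)\,e^{iG_\pm}\frac12(p_x^2+\xi^2)e^{-iG_\pm}$, with the Weyl-ordered generators

$$
G_\pm(x,p_x)=\tfrac12B'\big[(x^2\mp d\,x)\,p_x+\tfrac23p_x^3\big]. \tag{9}
$$

The denominator of (7) is therefore $j+2vd+B'd\,(n+n'+1)$.

In the numerator we split $e^{ik_xx}$ into two equal factors and absorb one in each oscillator state. The states $n'$ and $n$ are then centred at the phase space points $(d,-c)$ and $(-d,c)$. Writing $\langle\cdots\rangle$ for the matrix element between them, we have

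$$
\begin{aligned}
\delta M&=-i\big\langle G_+(x,p_x+c)-G_-(x,p_x-c)\big\rangle\\
&=-iB'\big\langle c\,x^2-d\,xp_x+2c\,p_x^2+\tfrac23c^3\big\rangle .
\end{aligned} \tag{10}
$$

Now rotate phase space by $x=(d\,z+c\,p_z)/r$ and $p_x=(d\,p_z-c\,z)/r$, where $r^2=c^2+d^2=u/2$. Up to constant phases the two states become the real oscillator functions $\psi_{n'}(z-r)$ and $\psi_n(z+r)$, whose overlap is $J$. Only the term $zp_z$ in (10) can then change $|M|^2$, and its coefficient inside the bracket is $-d$. Hence $\delta|M|^2=2B'd\,J\,\langle z\partial_z+\frac12\rangle$.

The eigenvalue equations of the two states, and the derivative of their overlap, give

$$
jJ=-2r\langle z\rangle,\qquad
j\langle\partial_z\rangle=-\langle z\rangle-2r\langle z\partial_z+\tfrac12\rangle,\qquad
\langle\partial_z\rangle=\tfrac12\frac{dJ}{dr}. \tag{11}
$$

It follows that

$$
\delta|M|^2=-\frac{B'd\,j}{u}\,(\vartheta-1)J^2. \tag{12}
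$$

The term in $vB'$ is $-2vd$ times the variation, linear in $B'$, of $|M|^2$ divided by the squared denominator. Its angular average is $vB'[\frac12(\vartheta-1)X+Y]$.

We restore $B$ and integrate by parts in $x_0$. This replaces $v'/B$ by $(vB'/B^2)(1+\vartheta)$. Since $(1+\vartheta)(\frac12-\vartheta)+\frac12(\vartheta-1)=-\vartheta^2$, the three contributions combine into

$$
\overline I=\overline{X+\frac{\phi'^2}{B^3}\,Z+\frac{\phi'B'}{B^3}\,\big(Y-\vartheta^2X\big)}. \tag{13}
$$

Finally we compare with (3), using $B^2\partial_B^2X=\vartheta(\vartheta+1)X$. For every $N$ and every correlator, the corrections to (6) are, up to $O(\lambda^3)$,

$$
\boxed{\begin{aligned}
\delta\Pi_l&=-\frac1{\pi B^3}\int_kW\,Z, &\qquad \delta\Pi_t&=-\frac1{2\pi B^2}\int_kW\,\vartheta(\vartheta+1)X,\\
\delta\Pi_0&=0, &\delta\Pi_p&=\frac1{2\pi B^3}\int_kW\,\big(\vartheta^2X-Y\big).
\end{aligned}} \tag{14}
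$$

The vanishing of $\delta\Pi_0$ agrees with [9]. With the quantized value of $\eta$, which is justified below, relation (4) is replaced by

$$
\Pi_p-\frac{\eta}{B^2}+\frac{\Pi_t}{B}=-\frac1{2\pi B^3}\int_kW\,(\vartheta X+Y)+O(\lambda^3). \tag{15}
$$

For one filled level $J^2=e^{-u}u^j/j!$, and collecting powers of $u$ gives

$$
\vartheta X+Y=e^{-u}\Big[u+\sum_{j\ge1}\frac{2j+1}{j^3}\,\frac{u^{j+1}}{(j+1)!}\Big]>0. \tag{16}
$$

Thus for $N=1$ every weak random potential violates the Hoyos-Son relation, always with the same sign.

The same violation occurs for all $N$ in the two usual limits. For a smooth potential we use $X=Nu+O(u^2)$ and $Y=O(u^2)$, and obtain

$$
\delta\Pi_p\simeq\frac{N\,\mathbb E|\nabla V|^2}{4\pi B^4},\qquad
\delta\Pi_t\simeq-\frac{N\,\mathbb E|\nabla V|^2}{2\pi B^3}. \tag{17}
$$

In the white noise limit $W$ tends to the Born scattering rate $1/\tau$. The limit of (14), taken in the appendix, is

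$$
\begin{gathered}
\delta\Pi_l=-\frac1{2\pi^2B^2\tau}\sum\frac{n+n'+1}{j^3},\qquad \delta\Pi_t=\frac N{4\pi^2B\tau},\\
\delta\Pi_p=-\frac1{4\pi^2B^2\tau}\Big[2N+\sum\frac{(2n+1)(2n'+1)}{j^3}\Big].
\end{gathered} \tag{18a}
$$

Relation (4) would give $N$ in place of the square bracket. For one filled level, to first order in $1/\omega_c\tau$,

$$
\sigma_H(q)=\frac1{2\pi}\left[1-\Big(\frac34+\frac{2+\pi^2/3+\zeta(3)}{2\pi\,\omega_c\tau}\Big)q^2\ell_B^2+\cdots\right]. \tag{18b}
$$

Next we turn to the Wen-Zee term. We switch off the probe field and write $g^{-1}=\exp(e_1\sigma_z+e_2\sigma_x)$ with Pauli matrices. The two shear stresses are $\Sigma_a=\partial H/\partial e_a$ at $g=1$. Let $f$ be the Fermi function and $\mathcal L=[H,\cdot\,]$. The Kubo formula [8] for the Hall viscosity at imaginary frequency $\omega>0$ can be written

$$
\eta(\omega,T)=2\,{\rm Im}\;{\rm tr}\Big[\big(\Sigma_1f(H)^{1/2}\big)^\dagger\,(\mathcal L^2+\omega^2)^{-1}\big(\Sigma_2f(H)^{1/2}\big)\Big]. \tag{19}
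$$

For a discrete spectrum this is the familiar sum $2\,{\rm Im}\sum f_\alpha(\Sigma_1)_{\alpha\beta}(\Sigma_2)_{\beta\alpha}/[(E_\alpha-E_\beta)^2+\omega^2]$ per unit area.

Suppose that $T=0$ and that $\mu$ lies in a gap. Let $P$ be the Fermi projector and $Q=1-P$. The blocks $P\Sigma_aP$ contribute the trace of a product of two self-adjoint operators, which is real, so they drop out of (19). On the remaining blocks $\mathcal L$ is at least the width of the gap, and $Q\Sigma_aP=-\mathcal L(Q\,\partial_aP\,P)$. Therefore $\eta(\omega,0)=\eta+O(\omega^2)$, where

$$
\eta=-i\,{\rm tr}\,P[\partial_1P,\partial_2P] \tag{20}
$$

is the adiabatic curvature of [2].

We must still say how $V$ responds to the shear. If $V$ is held independent of $g$, the stress is purely kinetic, as in [13]. We call the resulting coefficient $\eta_{\rm kin}$. Its term of order $\lambda^2$ is the integral of $W$ against a kernel that depends only on $|{\bf k}|$, so we may compute it with a potential that depends only on $x$.

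For such a potential, parametrize the metric so that the kinetic energy is $\frac12a(D_x+\gamma D_y)^2+D_y^2/2a$. At $g=1$ we have $da=de_1$ and $d\gamma=de_2$. The dependence on $\gamma$ is a conjugation by $\exp(i\gamma D_y^2/2B)$, and (20) becomes

$$
\eta_{\rm kin}=\frac1{2B}\,\partial_a\,{\rm tr}(PD_y^2).
$$

For the kinetic energy $\frac12(aD_x^2+\tilde aD_y^2)$, a rescaling of (7) gives the energy density

$$
\sqrt{a\tilde a}\,\frac{N^2B^2}{4\pi}-\frac1{2\pi\sqrt{a\tilde a}}\int_kW\,X\big(u\sqrt{a/\tilde a}\big).
$$

The trace ${\rm tr}(PD_y^2)$ is twice its derivative with respect to $\tilde a$, taken at $\tilde a=1/a$. Hence

$$
\eta_{\rm kin}=\frac{N^2B}{8\pi}+\frac1{4\pi B}\int_kW\,(1+\vartheta)^2X+O(\lambda^3). \tag{21}
$$

For a smooth potential the correction is $N\,\mathbb E|\nabla V|^2/2\pi B^2$. Isotropy on average is thus not sufficient for quantization, as suspected in [12]. In the white noise limit the correction vanishes, which is consistent with [13]. In neither limit does the use of $\eta_{\rm kin}$ restore (4).

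A potential independent of $g$, however, describes impurities whose profiles are sheared along with the sample. A scatterer that acts through a central force is carried by the medium but remains circular. This leads us to consider

$$
V_g({\bf x})=F\big(\Phi_g({\bf x})\big),\qquad
\Phi_g({\bf x})=\int h\big(g_{ij}(x-y)^i(x-y)^j\big)\,\rho({\bf y})\,d^2y. \tag{22}
$$

The source $\rho$ is either Gaussian white noise or a Poisson distribution of point charges, whose values are independent, identically distributed and bounded. The profile $h$ is smooth and rapidly decreasing, together with its derivatives. The function $F$ is smooth, has bounded derivatives, and vanishes at zero.

Linear $F$ gives the standard Gaussian and Poisson models. In the Poisson model $\partial V_g/\partial e_a$ is then the Irving-Kirkwood virial [15] of the electron-impurity force. We first treat a saturating $F$, for which

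$$
(N-\tfrac12)B+\sup F<\mu<(N+\tfrac12)B+\inf F. \tag{23}
$$

No other restriction is placed on the strength, range or density of the impurities.

Replace $V_g$ by $sV_g$ with $0\le s\le1$. The clean Landau levels do not depend on $g$, so by (23) the gap stays open for all $(g,s)$. On this three-dimensional parameter space define the two-form

$$
\mathcal F=-i\,{\rm tr}\,(P\,dP\wedge dP). \tag{24}
$$

Its smoothness and the cyclicity of the trace are established in the appendix. It has two properties.

First, $\mathcal F$ is closed. Indeed $d\mathcal F=-i\,{\rm tr}(dP\wedge dP\wedge dP)$. Every derivative of $P$ anticommutes with the involution $2P-1$, so a product of three such derivatives has zero trace.

Second, $\mathcal F$ is invariant under $g\to\Lambda^Tg\Lambda$ for every $\Lambda\in SL(2,\mathbb R)$. To see this, use the symmetric gauge, which $\Lambda$ preserves. The unitary map $\psi({\bf x})\to\psi(\Lambda{\bf x})$ does not depend on $(g,s)$, and it carries $H(g,s;\rho)$ into $H(\Lambda^Tg\Lambda,s;\rho\circ\Lambda)$. The laws of Poisson and white noise depend only on the area element, so $\rho\circ\Lambda$ has the same law as $\rho$. The trace per unit area is also unchanged, because $\Lambda$ preserves area.

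The group acts transitively on the metrics. Let $\varpi$ be the invariant area form on them that equals $de_1\wedge de_2$ at $g=1$. Invariance implies

$$
\mathcal F=\eta(s)\,\varpi+ds\wedge\alpha_s ,
$$

where $\alpha_s$ is an invariant one-form on the space of metrics. A rotation by $\pi/2$ fixes $g=1$ and reverses $(e_1,e_2)$. Hence $\alpha_s$ vanishes at $g=1$, and by transitivity it vanishes everywhere. The equation $d\mathcal F=0$ now says $d\eta/ds=0$. The value at $s=0$ is the first term of (21). We conclude that for every potential (22) satisfying (23),

$$
\boxed{\;\eta=\frac{N^2B}{8\pi}\quad\text{exactly}.\;} \tag{25}
$$

Rotation invariance of the ensemble alone would make $\alpha_s$ vanish at one point without making its curl vanish. This is why $\eta_{\rm kin}$ is corrected. The argument builds on the homogeneity of the space of metrics, used for clean fluids in [2,10], on the trace per unit area of [9], and on the idea that an average symmetry can protect an invariant (see for instance [16]). The new element is that independently placed impurities have the whole area-preserving linear group as an average symmetry.

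We finally remove the saturation and take $V_g=\lambda\Phi_g$ with $0<\lambda\le1$. The potential is now unbounded, and in general there are states at the Fermi level. Fix $\Delta>0$ and $\mu$ such that

$$
(N-\tfrac12)B+2\Delta\le\mu\le(N+\tfrac12)B-2\Delta,
$$

and let $p_*$ be the probability that $|V(0)|>\Delta/2$. In the appendix we compare this system with a saturated one and use (25). The result is that for all $0<\omega\le B$ and $0\le T\le B$,

$$
\boxed{\;\Big|\eta(\omega,T)-\frac{N^2B}{8\pi}\Big|\le C\Big(\omega^2+\frac{\epsilon}{\omega^3}\Big),\qquad
\epsilon=p_*^{1/8}+e^{-\Delta/16T}.\;} \tag{26}
$$

The constant $C$ is independent of $\lambda$, $\omega$ and $T$, and no localization is assumed.

For Gaussian disorder of variance $\Gamma^2$ we have $p_*\le2e^{-\Delta^2/8\Gamma^2}$. For Poisson disorder $p_*\le e^{-\Delta/2\lambda}\,\mathbb E\,e^{|\Phi(0)|}$. At the exponentially small frequency $\omega\sim B\epsilon^{1/5}$, the deviation from the quantized value is $O(\epsilon^{2/5})$. It vanishes faster than any power as $\lambda$ and $T$ tend to zero.

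To conclude, the two parity-odd terms that Galilean invariance links in the clean gas have different fates in a random potential. The Wen-Zee coefficient keeps its quantized value. The coefficient $\Pi_p$ acquires the correction (14), so that a viscosity extracted from $\sigma_H(q)$ by means of (4) carries the systematic error (15). The formulas (14) and (21) hold to lowest order in the disorder at $T=0$, whereas (25) and (26) are nonperturbative. We make no claim about the strict limit $\omega\to0$ when there are states at the Fermi level, nor about interacting electrons.

## APPENDIX

We first justify the traces and derivatives used for bounded potentials. All our operators are covariant, which means that a magnetic translation acts on them as a shift of the disorder. Let $\chi_{\bf n}$ be the indicator of the unit square at ${\bf n}\in\mathbb Z^2$. Call $O$ *local* if every moment of $\|\chi_0O\chi_{\bf n}\|$ decays faster than any power of $|{\bf n}|$. Call it *trace-local* if the same holds for the trace norm. By Hölder's inequality the local operators form an algebra, in which the trace-local ones form an ideal. Inserting $\sum\chi_{\bf n}=1$ and using homogeneity gives ${\rm tr}(OO')={\rm tr}(O'O)$ whenever one factor lies in the ideal.

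Let $z$ lie on a contour surrounding the spectrum below $\mu$. The Combes-Thomas estimate [17] states that

$$
\|\chi_0(z-H)^{-1}\chi_{\bf n}\|\le Ce^{-\kappa|{\bf n}|}, \tag{A.1}
$$

with $C$ and $\kappa>0$ independent of the configuration. It also holds with one or two factors $D_i$ in front of the resolvent, since these are bounded relative to $H$. The derivatives of $V_g$ with respect to $g$ are local, because their suprema over a square have all moments. The resolvent identity and Cauchy's formula then show that $P$ and $D_iD_jP$ are smooth functions of the parameters, with values in the local operators.

The diagonal of the kernel of $P$ is bounded. Thus $\|\chi_{\bf n}P\|_{HS}\le C$, and so $\|\chi_0P\chi_{\bf n}\|_{HS}^2\le C\|\chi_0P\chi_{\bf n}\|$. It follows that $P=P^2$ is trace-local. The identity $P-P_0=P(P-P_0)+(P-P_0)P_0$ shows that it is smooth in the ideal as well. This proves what was needed for (24).

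The same reasoning applies to the energy ${\rm tr}(HP)$ as a function of $\lambda$ and of the amplitudes of a probe with wave number $q$ and random phase. At second order in the amplitudes, $q$ enters only through expressions $e^{-iqx}Oe^{iqx}$ with $O$ local, and these are smooth in $q$. The coefficients in (3) are therefore smooth in $\lambda$, and the expansions in $\lambda$ and $q$ commute.

To expand (7) under the integral, fix the phase of the probe at $x_0$. The potentials in $H_{p\pm d}$ are then smooth in $q$ and in the amplitudes of $\phi$ and $b$, with derivatives polynomially bounded in $x$ and $d$. For small amplitudes, the min-max principle keeps the levels $0,\dots,N$ separated, uniformly in $p$. The sum over $n'$ is a matrix element of a reduced resolvent. This resolvent preserves polynomial weights, and the occupied states decay rapidly. Hence $I$ is smooth, with derivatives polynomially bounded in $k$, and these are integrable against $W$.

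We next take the white noise limit. Put $W=w(u/u_0)/\tau$, where $w$ is a Schwartz function with $w(0)=1$, and let $u_0\to\infty$. Note that $\int_k=(B/2\pi)\int du$. By the Laguerre recurrence, $J^2du$ is a probability measure with mean $\bar u=n+n'+1$ and variance $2nn'+n+n'+1$. For any Schwartz function $w_1$ with $w_1(0)=0$, it follows that

$$
\int_0^\infty X(u)\,w_1(u/u_0)\,du\longrightarrow N\int_0^\infty w_1(t)\,\frac{dt}t . \tag{A.2}
$$

Indeed, replacing $u$ by $\bar u$ in $w_1$ turns the left side into $N$ Riemann sums. The total error from $n'\le u_0^{3/2}$ is $O(u_0^{-1/4})$, by the bound on the variance. The terms with $n'>u_0^{3/2}$ contribute $O(u_0^{-1/2})$, by Chebyshev's inequality.

Integration by parts moves $\vartheta$ onto $w$ as $-(1+\vartheta)$. Equation (A.2) then gives

$$
\int w\,\vartheta(\vartheta+1)X\,du\to-N,\qquad
\int w\,(1+\vartheta)^2X\,du\to0,\qquad
\int w\,(\vartheta^2-1)X\,du\to-2N. \tag{A.3}
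$$

There remains $\int w\,(X-Y)\,du=\sum\int wJ^2(j^2-u\bar u)j^{-3}du$. Its terms are $O(j^{-3/2})$ uniformly in $u_0$. It therefore tends to

$$
\sum\frac{j^2-\bar u^2}{j^3}=-\sum\frac{(2n+1)(2n'+1)}{j^3}.
$$

Together with $\int Z\,du=\sum\bar u/j^3$, this proves (18a) and the vanishing of the correction in (21).

Finally we prove (26). Choose $F$ with $F(t)=t$ for $|t|\le\Delta/2$ and $|F|\le\Delta$. A tilde marks the system with potential $F(V_g)$. Its spectrum avoids $(\mu-\Delta,\mu+\Delta)$, and (25) applies to it.

Write $\Sigma_a=K_a+U_a$ for the kinetic and potential parts of the stress, and set $R=f(H)^{1/2}$. We use the norms $\|O\|_r=({\rm tr}|O|^r)^{1/r}$, which obey Hölder's inequality [18]. For a real multiplication operator $U$ one has $\|UO\|_2^2=\mathbb E[U(0)^2(OO^\dagger)(0,0)]$.

The Feynman-Kac formula holds for our unbounded potentials [19]. With Jensen's inequality it gives

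$$
\mathbb E\big[e^{-tH}(0,0)^r\big]\le(2\pi t)^{-r}\,\mathbb E\,e^{-rtV(0)}<\infty .
$$

Since $f(E)^{1/4}\le e^{-(E-\mu)/4B}$, the diagonal of $f(H)^{1/4}$ has moments bounded uniformly in $\lambda$ and $T$. The differences $\delta V=V-\tilde V$ and $\delta U_a=U_a-\tilde U_a$ vanish wherever $|V|\le\Delta/2$. The Cauchy-Schwarz inequality therefore gives

$$
\|\delta V R\|_2+\|\delta V\tilde P\|_2+\|\delta U_a\tilde P\|_2\le Cp_*^{1/4},\qquad
\mathbb E\,\delta V(0)^4\le Cp_*^{1/2}. \tag{A.4}
$$

We compare $R$ with $\tilde P$ in the manner of Davis and Kahan [20]. Left multiplication by $\tilde H$ and right multiplication by $H$ are commuting self-adjoint operators for the norm $\|\cdot\|_2$. Call their spectral variables $\tilde E$ and $E$. Then $\tilde E-E$ maps $\tilde QR$ to $-\tilde Q\,\delta VR$, and it maps $\tilde P$ to $-\tilde P\,\delta V$. We use the two inequalities

$$
\begin{aligned}
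(\tilde E-\mu)f(E)^{1/2}&\le2|\tilde E-E|\,f(E)^{1/2}+16T\,e^{-\Delta/8T}f(E)^{1/8} &&(\tilde E\ge\mu+\Delta),\\
1-f(E)^{1/2}&\le2|\tilde E-E|/\Delta+e^{-\Delta/2T} &&(\tilde E\le\mu-\Delta).
\end{aligned} \tag{A.5}
$$

In the first line, the first term suffices if $E-\mu\le(\tilde E-\mu)/2$. Otherwise the second term suffices, because $f\le e^{-(E-\mu)/T}$. In the second line, the first term suffices if $E\ge\mu-\Delta/2$, and the second term suffices otherwise.

Now $R-\tilde P=\tilde QR-\tilde P(1-R)$, and $(\tilde H-\mu)\tilde P$ is bounded. Equations (A.4) and (A.5) thus yield

$$
\|(\tilde H-\mu)(R-\tilde P)\|_2\le C\epsilon^2 .
$$

The operators $\tilde G=(\tilde H-\mu)^{-1}$ and $K_a\tilde G$ are bounded, so the same estimate holds for $R-\tilde P$ and for $K_a(R-\tilde P)$. Moreover $\|U_a(R-\tilde P)\|_2^2\le\|R-\tilde P\|_2\,\|U_a^2(R-\tilde P)\|_2\le C\epsilon^2$. Combining these with (A.4), we get

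$$
\|\Sigma_aR-\tilde\Sigma_a\tilde P\|_2\le C\epsilon. \tag{A.6}
$$

It remains to replace $\mathcal L$ by $\tilde{\mathcal L}$. In two dimensions the diagonal of $\tilde G^2$ is bounded. For a real multiplication operator $U$ this gives

$$
\|U\tilde G\|_4^4\le\|\tilde G\|^2\,{\rm tr}(\tilde GU^4\tilde G)\le C\,\mathbb E\,U(0)^4. \tag{A.7}
$$

In particular $\|\tilde\Sigma_a\tilde P\|_4\le C$. Define $O_a=(\tilde{\mathcal L}-i\omega)^{-1}(\tilde\Sigma_a\tilde P)$, which satisfies $O_a=O_a\tilde P$. Since $e^{it\tilde{\mathcal L}}$ preserves $\|\cdot\|_4$, we have $\|O_a\|_4\le C/\omega$. The same bound holds for $O_a(\tilde H-\mu)$, and hence also for

$$
(\tilde H-\mu)O_a=\tilde\Sigma_a\tilde P+i\omega O_a+O_a(\tilde H-\mu).
$$

Hölder's inequality, (A.7) and (A.4) now give $\|[\delta V,O_a]\|_2\le C\epsilon/\omega$. By this estimate and (A.6), the difference

$$
(\mathcal L-i\omega)^{-1}(\Sigma_aR)-O_a=(\mathcal L-i\omega)^{-1}\big(\Sigma_aR-\tilde\Sigma_a\tilde P-[\delta V,O_a]\big) \tag{A.8}
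$$

has 2-norm at most $C\epsilon/\omega^2$. Each of the two terms on the left has 2-norm at most $C/\omega$.

Expression (19) is twice the imaginary part of the scalar product of the vectors $(\mathcal L-i\omega)^{-1}(\Sigma_aR)$ for $a=1,2$. Therefore $|\eta(\omega,T)-\tilde\eta(\omega,0)|\le C\epsilon/\omega^3$. By (20) and (25), $\tilde\eta(\omega,0)=N^2B/8\pi+O(\omega^2)$ uniformly in $\lambda$, and (26) follows.
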